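\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\pf}{\mathrm{pf}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\title{Discrete and Ultradiscrete Periodic Phase Solitons\\ with Arbitrary Phases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We construct $N$-soliton solutions of the discrete and ultradiscrete periodic phase soliton equations for arbitrary periodic phase functions. The inequalities previously imposed on the phases are removed by writing the pfaffian solution as a positive sum over non-intersecting paths. For monotone phases the new solution also satisfies the ultradiscrete hungry Lotka-Volterra equation. Conversely, every real solution of that equation with non-negative, finitely supported initial data is obtained in this way. It is therefore an ultradiscrete limit of pfaffian solutions of the discrete DKP equation.
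\end{abstract}

\section{Introduction}
A periodic phase soliton (PPS) is a solitary wave whose profile varies periodically as it travels. Nakamura \cite{Nakamura} found such waves for the ultradiscrete hungry Lotka-Volterra (uhLV) equation
\begin{equation}\label{uhLV}
 F^l_{m+1}+F^{l+1}_m=\max(F^l_m+F^{l+1}_{m+1},\ F^l_{m-M}+F^{l+1}_{m+M+1}-1),
\end{equation}
where $l$ is time, $m$ is space and $M$ is a positive integer. Nagai, Ohta and Hirota \cite{NOH} gave a discrete counterpart. They reduced the discrete DKP equation to the discrete PPS (dPPS) equation
\begin{equation}\label{dPPS}
 f^l_mf^{l+1}_{m+1}+\delta f^l_{m-M}f^{l+1}_{m+M+1}=f^l_{m+1}f^{l+1}_m+\delta f^l_{m-M+1}f^{l+1}_{m+M}
\end{equation}
and solved it by a pfaffian. If $f^l_m>0$, $\delta=e^{-1/\varepsilon}$ and $\varepsilon\log f^l_m\to F^l_m$ as $\varepsilon\to+0$ \cite{TTMS}, then $F^l_m$ satisfies the ultradiscrete PPS (uPPS) equation
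\begin{equation}\label{uPPS}
\begin{aligned}
 &\max(F^l_m+F^{l+1}_{m+1},\ F^l_{m-M}+F^{l+1}_{m+M+1}-1)\\
 &\qquad=\max(F^l_{m+1}+F^{l+1}_m,\ F^l_{m-M+1}+F^{l+1}_{m+M}-1).
\end{aligned}
\end{equation}
The nonlinear forms of (\ref{dPPS}) and (\ref{uPPS}) are given in \cite{NOH}. We work with the bilinear forms.

The $i$-th soliton is described by a phase
\begin{equation}\label{Xi}
 \Xi_i(m)=-P_im+\Phi_i(m),\qquad \Phi_i(m+M)=\Phi_i(m).
\end{equation}
The ultradiscrete solutions of \cite{Nakamura,NOH} require that, for all $i<j$,
\begin{equation}\label{old}
 \Xi_j(m)-\Xi_i(m)\ \text{is non-decreasing},\qquad \Xi_i(m)+\Xi_j(m+1)\ \text{is non-increasing}.
\end{equation}
In \cite{NOH} the first monotonicity is strict. That paper leaves open the solutions for other parameters, and asks whether DKP and KP are directly connected in the ultradiscrete case. We prove the following.
\begin{enumerate}
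\item For any $P_1\ge\dots\ge P_N\ge0$ and any real periodic $\Phi_i$, there is an explicit solution of (\ref{uPPS}) which is the limit of positive pfaffian solutions of (\ref{dPPS}) (Theorem \ref{thm:main}). Under (\ref{old}) it becomes the known solution.
\item It satisfies the KP-type equation (\ref{uhLV}) whenever each $\Xi_i$ is non-increasing (Theorem \ref{thm:uhLV}). For generic moving solitons this condition is also necessary (Proposition \ref{prop:sharp}).
\item Every real solution of (\ref{uhLV}) with non-negative, finitely supported initial data belongs to this family (Theorem \ref{thm:complete}). The initial data here are the second differences (\ref{rho}).
\end{enumerate}

The closest earlier work outside \cite{Nakamura,NOH} concerns the multicolour box-ball system, which is related to (\ref{uhLV}) and to the hungry Toda equation \cite{TNS}. Its solitons carry labels that are exchanged by the combinatorial $R$ \cite{HHIKTT}. Kuniba, Sakamoto and Yamada \cite{KSY} derived its general integer-valued $N$-soliton solution from KP determinants and solved its initial value problem. Maeda \cite{Maeda} treated the hungry Toda determinants that we use in Section 5. Thus a general soliton formula for integer box-ball states is not new. What we add on that side is that all such states of (\ref{uhLV}), with real values allowed, come from DKP pfaffians. The generic non-monotone solutions in Proposition \ref{prop:sharp} do not satisfy (\ref{uhLV}) at all.

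Our tools are the expansion of determinants and pfaffians in non-intersecting paths \cite{GV,Stembridge} and its subtraction-free use as in \cite{NY}. Totally non-negative matrices were applied to regular solitons of the continuous BKP equation by Chang \cite{Chang}. The idea that an inequality for the tau function can remove one term of an ultradiscrete bilinear equation appears in \cite{Hirota}.

Section 2 recalls the pfaffian solution and expands it in minors. Section 3 makes these minors positive, and Section 4 takes the ultradiscrete limit. Section 5 treats the uhLV equation, and Section 6 contains concluding remarks. Two technical lemmas are proved in the appendices.

\section{Discrete PPS Equation and Pfaffian Solution}
We write $[n]=\{1,\dots,n\}$ and $I=\{i_1<\dots<i_n\}\subset[N]$. Let $\delta>0$ and $0<p_1<\dots<p_N<1$, and put
\[
 q_i=p_i^M,\qquad \omega_i=\frac{q_i+\delta}{1+\delta q_i},\qquad a_{ij}=\frac{q_j-q_i}{1-q_iq_j}.
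\]
For real sequences $\psi_i$ with $\psi_i(m+M)=q_i\psi_i(m)$, define
\[
 b_{ij}(m)=\sum_{\mu\ge m}\bigl(\psi_i(\mu)\psi_j(\mu+1)-\psi_j(\mu)\psi_i(\mu+1)\bigr).
\]
Set $B_\emptyset=1$ and
\[
 B_I(m)=\begin{cases}\pf\,(b_{ij}(m))_{i,j\in I}&(n\text{ even}),\\[2pt]
 \sum_{a=1}^n(-1)^{a-1}\psi_{i_a}(m)B_{I\setminus\{i_a\}}(m)&(n\text{ odd}).\end{cases}
\]

\begin{proposition}[\cite{NOH}]\label{prop:NOH}
Eq.~(\ref{dPPS}) is satisfied by
\begin{equation}\label{f}
 f^l_m=\sum_{I\subset[N]}B_I(m)\prod_{i\in I}\Bigl(\frac{\omega_i}{q_i}\Bigr)^l\prod_{i,j\in I,\ i<j}a_{ij}.
\end{equation}
\end{proposition}
This is the pfaffian of Proposition 3.2 in \cite{NOH}, expanded as in Section 4.3 and Appendix D there. In the notation of that paper, $\psi_i(m)=c_ip_i^m\phi_i(m)$.

For integers $X=(x_1<\dots<x_n)$, let $\Delta_I(X)=\det(\psi_{i_a}(x_b))_{1\le a,b\le n}$. Let $\cX_n(m)$ be the set of those $X$ for which
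\begin{equation}\label{gale}
 x_1\ge m,\qquad x_{a+1}=x_a+1\ \text{ if $n-a$ is odd},\qquad x_1=m\ \text{ if $n$ is odd}.
\end{equation}
Such an $X$ is a union of adjacent pairs, together with the point $m$ when $n$ is odd. The block $X_n(m)=(m,m+1,\dots,m+n-1)$ belongs to $\cX_n(m)$.

\begin{proposition}\label{prop:minor}
$B_I(m)=\sum_{X\in\cX_n(m)}\Delta_I(X)$.
\end{proposition}
\begin{proof}
In the exterior algebra on $e_1,\dots,e_N$, put $\psi(\mu)=\sum_i\psi_i(\mu)e_i$ and
\[
 b=\sum_{i<j}b_{ij}(m)\,e_i\wedge e_j=\sum_{\mu\ge m}\psi(\mu)\wedge\psi(\mu+1).
\]
Then $B_I(m)$ is the coefficient of $e_{i_1}\wedge\dots\wedge e_{i_n}$ in $\exp b$ for even $n$, and in $\psi(m)\wedge\exp b$ for odd $n$. The summands of $b$ commute and have square zero, so $\exp b=\prod_{\mu\ge m}(1+\psi(\mu)\wedge\psi(\mu+1))$. Products with a repeated factor $\psi(\mu)$ vanish. The remaining products of degree $n$ are $\psi(x_1)\wedge\dots\wedge\psi(x_n)$ with $X\in\cX_n(m)$, each occurring once. All the series converge absolutely because $q_i<1$.
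\end{proof}

\section{Positive Solution with Arbitrary Phases}
Positivity of each $\psi_i$ does not make the minors $\Delta_I(X)$ positive. We therefore change the parameters. Take any positive sequences $\xi_i$ with $\xi_i(m+M)=q_i\xi_i(m)$. Put $\xi_0=1$ and $r_s=\xi_s/\xi_{s-1}$, and define
\begin{equation}\label{dress}
 \psi_j(m)=\sum_{m=\nu_1\ge\nu_2\ge\dots\ge\nu_j}r_1(\nu_1)r_2(\nu_2)\cdots r_j(\nu_j).
\end{equation}
The series converges since $r_s(\nu+M)/r_s(\nu)=q_s/q_{s-1}>1$ for $s\ge2$. Shifting every $\nu_s$ by $M$ gives $\psi_j(m+M)=q_j\psi_j(m)$, so Proposition \ref{prop:NOH} applies.

Let $\cA(I,X)$ be the set of integer arrays $\nu=(\nu_{a,s})$, $1\le a\le n$, $1\le s\le i_a$, such that
\begin{equation}\label{array}
 x_a=\nu_{a,1}\ge\nu_{a,2}\ge\dots\ge\nu_{a,i_a},\qquad \nu_{a,s}<\nu_{a+1,s+1}\quad(a<n,\ s\le i_a).
\end{equation}
It always contains the \emph{straight} array $\nu_{a,s}=x_a$. Since $\nu_{1,1}<\nu_{2,2}<\cdots$, we have
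\begin{equation}\label{forced}
 \nu_{a,a}\ge x_1+a-1,\qquad\text{and}\qquad \nu_{a,s}=m+a-1\ \ (s\le a)\quad\text{if }X=X_n(m).
\end{equation}

\begin{proposition}\label{prop:TP}
The sequences (\ref{dress}) satisfy
\begin{equation}\label{LGV}
 \Delta_I(X)=\sum_{\nu\in\cA(I,X)}\prod_{a=1}^n\prod_{s=1}^{i_a}r_s(\nu_{a,s})>0.
\end{equation}
Hence $f^l_m\ge1$ for all $l$ and $m$. Conversely, every family $(\psi_i)$ with $\psi_i(m+M)=q_i\psi_i(m)$ and all $\Delta_I(X)>0$ has the form (\ref{dress}) for exactly one $(\xi_i)$.
\end{proposition}
\begin{proof}
Consider the planar network with vertices $(s,\nu)$, where $1\le s\le N$ and $-R\le\nu\le x_n$. The edge $(s,\nu)\to(s,\nu-1)$ has weight $1$, and the edge $(s-1,\nu)\to(s,\nu)$ has weight $r_s(\nu)$. A path starting at $(1,x)$ receives the extra factor $r_1(x)$. The paths from $(1,x)$ to $(j,-R)$ give the terms of $\psi_j(x)$ with $\nu_j\ge-R$.

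By planarity, disjoint paths from the sources $(1,x_a)$ to the sinks $(i_a,-R)$ must join them in this order. Let the $a$-th path enter level $s$ at $\nu_{a,s}$. On a level $s\le i_a$ its largest position is $\nu_{a,s}$, and the smallest position of the next path is $\nu_{a+1,s+1}$. Thus disjointness is exactly (\ref{array}). The Lindstr\"om-Gessel-Viennot lemma \cite{GV} and the limit $R\to\infty$ give (\ref{LGV}). By Proposition \ref{prop:minor} all terms of (\ref{f}) are positive, and the term $I=\emptyset$ is $1$.

By (\ref{forced}), the set $\cA([n],X_n(m))$ contains only the straight array. Hence
\begin{equation}\label{caso}
 \Delta_{[n]}(X_n(m))=\prod_{a=1}^n\xi_a(m+a-1),
\end{equation}
which determines $\xi$ from $\psi$. Given any $\psi$ with positive minors, define $\xi$ by (\ref{caso}) and let $\tilde\psi$ be the corresponding family (\ref{dress}). Suppose $\tilde\psi_i=\psi_i$ for $i<n$. Then the Casorati determinant of $\psi_1,\dots,\psi_{n-1},\tilde\psi_n-\psi_n$ vanishes identically, while that of $\psi_1,\dots,\psi_{n-1}$ never vanishes. So $\tilde\psi_n-\psi_n$ is a linear combination of $\psi_1,\dots,\psi_{n-1}$. The shift by $M$ multiplies it by $q_n\ne q_1,\dots,q_{n-1}$, so it is zero.
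\end{proof}

\section{Ultradiscretization}
Let $P_1\ge\dots\ge P_N\ge0$, and let the $\Phi_i$ in (\ref{Xi}) be arbitrary real $M$-periodic functions. Fix constants $0<\theta_1<\dots<\theta_N<1$ and set
\begin{equation}\label{param}
 p_i=\theta_ie^{-P_i/\varepsilon},\qquad \xi_i(m)=\theta_i^me^{\Xi_i(m)/\varepsilon},\qquad \delta=e^{-1/\varepsilon}.
\end{equation}
The constants $\theta_i$ allow equal or vanishing $P_i$. Below, $g\to G$ means $\lim_{\varepsilon\to+0}\varepsilon\log g=G$. For $i<j$ we have $q_i/q_j\le(\theta_i/\theta_j)^M<1$. Therefore
\begin{equation}\label{basic}
 q_j-q_i\to-MP_j,\qquad 1-q_iq_j\to0,\qquad \omega_i/q_i\to\Lambda_i:=\max(0,MP_i-1),
\end{equation}
where the second limit also holds for $i=j$. If $w_t>0$ do not depend on $\varepsilon$, $\sum_tw_t<\infty$ and $E_t$ is bounded above, then
\begin{equation}\label{series}
 \sum_tw_te^{E_t/\varepsilon}\to\sup_tE_t.
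\end{equation}
Indeed, the sum lies between any one of its terms and $e^{\sup E_t/\varepsilon}\sum_tw_t$.

\subsection{Case of $N=2$}
Here (\ref{dress}) and (\ref{caso}) give
\[
 \psi_1=\xi_1,\qquad \psi_2(m)=\xi_1(m)\sum_{\nu\le m}\frac{\xi_2(\nu)}{\xi_1(\nu)},\qquad b_{12}(m)=\sum_{\mu\ge m}\xi_1(\mu)\xi_2(\mu+1).
\]
Their limits are $T_1=\Xi_1$ and
\[
 T_2(m)=\Xi_1(m)+\max_{\nu\le m}\bigl(\Xi_2(\nu)-\Xi_1(\nu)\bigr),\qquad T_{12}(m)=\max_{\mu\ge m}\bigl(\Xi_1(\mu)+\Xi_2(\mu+1)\bigr).
\]
Thus the limit of (\ref{f}) is
\[
 F^l_m=\max\bigl(0,\ l\Lambda_1+T_1(m),\ l\Lambda_2+T_2(m),\ l(\Lambda_1+\Lambda_2)-MP_2+T_{12}(m)\bigr).
\]
The two conditions (\ref{old}) say precisely that the inner maxima are attained at $\nu=m$ and $\mu=m$.

As an example, let $M=2$, $\Xi_1(2t)=-5t$, $\Xi_1(2t+1)=-5t-5$ and $\Xi_2(m)=-m$. We describe a phase $Y$ by its steps $(Y(0)-Y(1),\,Y(1)-Y(2))$. At $m=0,1,2$ the values of $T_2$ are $1,-1,-1$, and those of $T_{12}$ are $-1,-7,-8$. Before the collision the fast and slow solitons have the phases $T_{12}-T_2$ and $T_2$. After it they have the phases $T_1$ and $T_{12}-T_1$. Their steps therefore change as
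\[
 \text{fast: }(4,1)\longmapsto(5,0),\qquad \text{slow: }(2,0)\longmapsto(1,1).
\]
The slow soliton arrives oscillating and leaves as an ordinary soliton. This cannot happen under (\ref{old}), where a collision only shifts the steps cyclically.

The example also shows why (\ref{dress}) is needed. If we took $\psi_i=\xi_i$, the dominant term of $b_{12}(1)$ would be $-\xi_2(1)\xi_1(2)$. Then $f^l_1$ would be negative for large $l$ and small $\varepsilon$.

\subsection{Case of general $N$}
Put $\Xi_0=0$ and define
\[
 E(\nu)=\sum_{a=1}^n\sum_{s=1}^{i_a}(\Xi_s-\Xi_{s-1})(\nu_{a,s}),\qquad
 T_I(m)=\max_{X\in\cX_n(m)}\ \max_{\nu\in\cA(I,X)}E(\nu),
\]
with $T_\emptyset=0$. A row $\nu_1\ge\dots\ge\nu_i$ contributes to $E$ the weight
\begin{equation}\label{row}
 \Xi_i(\nu_i)+\sum_{s<i}\bigl(\Xi_s(\nu_s)-\Xi_s(\nu_{s+1})\bigr).
\end{equation}
Up to a term taking finitely many values, this equals
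\[
 -P_im-P_i(\nu_1-m)-\sum_{s<i}(P_s-P_i)(\nu_s-\nu_{s+1}).
\]
For $x_1\ge m$ it follows that $E$ takes only finitely many values above any given bound. So the maximum defining $T_I(m)$ exists. Shifting all entries by $M$ gives
\begin{equation}\label{quasi}
 T_I(m+M)=T_I(m)-M\sum_{i\in I}P_i.
\end{equation}

\begin{theorem}\label{thm:main}
For any $P_1\ge\dots\ge P_N\ge0$ and any real $M$-periodic $\Phi_1,\dots,\Phi_N$, the positive dPPS solution given by (\ref{f}), (\ref{dress}) and (\ref{param}) has the ultradiscrete limit
\begin{equation}\label{F}
 F^l_m=\max_{I\subset[N]}\Bigl(l\sum_{i\in I}\Lambda_i-V_I+T_I(m)\Bigr),\qquad V_I=M\sum_{a=1}^n(a-1)P_{i_a}.
\end{equation}
This function satisfies the uPPS equation (\ref{uPPS}).
\end{theorem}
\begin{proof}
By Propositions \ref{prop:minor} and \ref{prop:TP}, $B_I(m)=\sum_\nu w_\nu e^{E(\nu)/\varepsilon}$, where $w_\nu>0$ depends only on the $\theta_i$. The sum $\sum_\nu w_\nu$ is the value of $B_I(m)$ for $\xi_i(m)=\theta_i^m$, so it is finite. Thus $B_I(m)\to T_I(m)$ by (\ref{series}). The other factors of (\ref{f}) are positive, and their limits are given by (\ref{basic}). This proves (\ref{F}). Both sides of (\ref{dPPS}) are sums of positive terms, so their limits give (\ref{uPPS}).
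\end{proof}

\begin{proposition}\label{prop:reduce}
Under (\ref{old}), the solution (\ref{F}) reduces to
\[
 F^l_m=\max_{I\subset[N]}\sum_{a=1}^n\Bigl(l\Lambda_{i_a}-mP_{i_a}-(M+1)(a-1)P_{i_a}+\Phi_{i_a}(m+a-1)\Bigr).
\]
\end{proposition}
\begin{proof}
For $s\ge2$ the function $\Xi_s-\Xi_{s-1}$ is non-decreasing. So for each $X$ the straight array is optimal, and its weight is $\sum_a\Xi_{i_a}(x_a)$. By the second condition in (\ref{old}), this weight does not decrease when an adjacent pair in $X$ is moved to the left. Hence $X_n(m)$ is optimal and $T_I(m)=\sum_a\Xi_{i_a}(m+a-1)$.
\end{proof}
This is the formula of \cite{Nakamura,NOH}, with the phase constants absorbed in $\Phi_i$.

\section{Relation to the uhLV Equation}
We define
\begin{equation}\label{rho}
 \rho^l_m=F^l_m+F^l_{m+M+1}-F^l_{m+1}-F^l_{m+M}.
\end{equation}
In the box-ball picture this quantity counts balls, with $m\bmod M$ as the colour. Here it may take real values.

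\subsection{From the uPPS solution to the uhLV equation}
\begin{lemma}\label{lem:trunc}
Suppose that each $\Xi_i$ is non-increasing. Then the maximum of $E(\nu)$ over all $X$ with $x_1\ge m$ and all $\nu\in\cA(I,X)$ is attained with $X=X_n(m)$. In particular it equals $T_I(m)$.
\end{lemma}
\begin{proof}
Replace $\nu_{a,s}$ by $\min(\nu_{a,s},m+a-1)$. The new array satisfies (\ref{array}) with $X=X_n(m)$. In (\ref{row}) the point $\nu_i$ does not increase, and each interval $[\nu_{s+1},\nu_s]$ is replaced by a subinterval or by a point. Hence no term of (\ref{row}) decreases.
\end{proof}

\begin{theorem}\label{thm:uhLV}
If each $\Xi_i$ is non-increasing, then (\ref{F}) satisfies the uhLV equation (\ref{uhLV}). Moreover, for each $l$, the sequence $\rho^l_m$ is non-negative and finitely supported.
\end{theorem}
\begin{proof}
We compare the pfaffian with the determinant $g^l_m=\det(1+\mathsf S^l\mathsf B_m)$, where
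\begin{equation}\label{gram}
 (\mathsf S^l)_{ij}=\frac{\eta_i\eta_j}{1-q_iq_j},\qquad \eta_i=\Bigl(\frac{\omega_i}{q_i}\Bigr)^l,\qquad (\mathsf B_m)_{ij}=\sum_{x\ge m}\psi_i(x)\psi_j(x).
\end{equation}
The Cauchy-Binet formula and Cauchy's determinant give
\[
 g^l_m=\sum_{|I|=|J|}\frac{v_Iv_J}{\prod_{i\in I,\,j\in J}(1-q_iq_j)}\sum_{X:\,x_1\ge m}\Delta_I(X)\Delta_J(X),
\]
where $v_I=\prod_{i\in I}\eta_i\prod_{i,j\in I,\,i<j}(q_j-q_i)$. All terms are positive. By (\ref{LGV}), (\ref{series}) and Lemma \ref{lem:trunc}, the inner sum has the limit $T_I(m)+T_J(m)$. The maximum over $I$ and $J$ is attained with $I=J$, so $g^l_m\to2F^l_m$.

Lemma \ref{lem:gram} in Appendix A states that
\[
 g^l_{m-M+1}g^l_m\le g^l_{m-M}g^l_{m+1},\qquad \delta^2g^l_{m-M}g^{l+1}_{m+M}\le g^l_mg^{l+1}_m.
\]
In the limit we obtain
\[
 F^l_{m-M+1}+F^l_m\le F^l_{m-M}+F^l_{m+1},\qquad F^l_{m-M}+F^{l+1}_{m+M}-1\le F^l_m+F^{l+1}_m.
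\]
The first inequality is $\rho^l_{m-M}\ge0$. The sum of the two is
\[
 F^l_{m-M+1}+F^{l+1}_{m+M}-1\le F^l_{m+1}+F^{l+1}_m.
\]
So the right-hand side of (\ref{uPPS}) equals its first argument, and (\ref{uPPS}) becomes (\ref{uhLV}).

By (\ref{quasi}), $F^l_m$ is the maximum of finitely many functions of $m$, each of which is linear plus $M$-periodic. It has that form itself for $m\gg0$ and for $m\ll0$, and $\rho^l_m$ vanishes there.
\end{proof}

\begin{proposition}\label{prop:sharp}
Suppose that $P_1>\dots>P_N>1/M$ and that $\Xi_i(m)\ne\Xi_i(m+1)$ for all $i$ and $m$. Then (\ref{F}) satisfies (\ref{uhLV}) if and only if every $\Xi_i$ is decreasing.
\end{proposition}
\begin{proof}
Only the necessity remains to be shown. Assume (\ref{uhLV}). We first prove that $Y_n=T_{[n]}-T_{[n-1]}$ is non-increasing. Fix $m$. At the sites $m+Mt$ and $m+Mt+1$, the term $I$ of (\ref{F}) is
\[
 \sum_{i\in I}\bigl(l(MP_i-1)-tMP_i\bigr)+O(1),
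\]
uniformly in $l$ and $t$. The $i$-th summand changes sign at $l/t=MP_i/(MP_i-1)$, and these values increase strictly with $i$. So for large $t$ there are times $l<l'$ at which the maximum is given, at both sites, by $I=[n-1]$ and by $I=[n]$ respectively. Eq.~(\ref{uhLV}) implies that $F^l_{\mu+1}-F^l_\mu$ is non-increasing in $l$. Together with (\ref{quasi}), this gives $Y_n(m+1)\le Y_n(m)$.

Now suppose that $\Xi_1,\dots,\Xi_{n-1}$ are decreasing. Put $\mu=m+n-1$ and $\Xi^*=\max_{\mu'\ge\mu}\Xi_n(\mu')$. Consider an array for $I=[n]$ and $X\in\cX_n(m)$. By (\ref{forced}) and (\ref{row}), a row $a<n$ has weight at most $\Xi_a(m+a-1)$, with equality only if all its entries are $m+a-1$. The last row has weight at most $\Xi_n(\nu_{n,n})\le\Xi^*$. The same bounds give $T_{[n-1]}(m)=\sum_{a<n}\Xi_a(m+a-1)$. Using the straight array for the lower bound, we find
\[
 \Xi_n(\mu)\le Y_n(m)\le\Xi^*.
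\]
The lower bound holds for every $m$, and $Y_n$ is non-increasing, so $Y_n(m)=\Xi^*$. An optimal array must then have $x_a=m+a-1$ for $a<n$. Conditions (\ref{gale}) and (\ref{forced}) force $x_n=\nu_{n,n}=\mu$, whence $\Xi_n(\mu)=\Xi^*$. This holds for all $\mu$, so $\Xi_n$ is non-increasing, and by assumption it is decreasing. Induction on $n$ finishes the argument.
\end{proof}

\subsection{From the uhLV equation to the uPPS solution}
\begin{theorem}\label{thm:complete}
Let $F^l_m$ ($l\ge0$, $m\in\Z$) be a real solution of (\ref{uhLV}) which, for each $l$, vanishes for large $m$. Suppose that $\rho^0_m$ is non-negative and finitely supported. Then $F^l_m$ is given by (\ref{F}) for some $N$ and some non-increasing phases $\Xi_1,\dots,\Xi_N$ with $P_1\ge\dots\ge P_N\ge0$. In particular it satisfies (\ref{uPPS}) and is the ultradiscrete limit of positive pfaffian solutions of (\ref{dPPS}).
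\end{theorem}
By Theorem \ref{thm:uhLV}, the hypothesis on $\rho^0_m$ is also necessary for such a representation.

The proof uses the discrete hungry Toda equation \cite{TNS,Maeda}. With $K=M+1$ it reads
\begin{equation}\label{dToda}
 D_n(m)D_n(m+K)=D_n(m+1)D_n(m+M)+D_{n+1}(m)D_{n-1}(m+K)
\end{equation}
for $1\le n\le N$, where $D_0=1$ and $D_{N+1}=0$. For any sequence $h$, the determinants $\det(h(m+i+Mj))_{0\le i,j<n}$ satisfy the relation (\ref{dToda}) by the Jacobi identity. The ultradiscrete form is
\begin{equation}\label{uToda}
\begin{aligned}
 &H_n(m)+H_n(m+K)\\
 &\qquad=\max\bigl(H_n(m+1)+H_n(m+M),\ H_{n+1}(m)+H_{n-1}(m+K)\bigr),
\end{aligned}
\end{equation}
with $H_0=0$ and $H_{N+1}=-\infty$. The following lemma is proved in Appendix B.

\begin{lemma}\label{lem:Toda}
Under the assumptions of Theorem \ref{thm:complete}, there are $N$ and a real solution $H_1,\dots,H_N$ of (\ref{uToda}) with the following properties, where $Z_n=H_n-H_{n-1}$.
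\begin{enumerate}
\item[(i)] $F^0_m=\max_{0\le n\le N}H_n(m)$ for all $m$.
\item[(ii)] Each $Z_n$ is non-increasing.
\item[(iii)] Each $Z_n(m)-Z_n(m+M)$ is constant for $m\ll0$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:complete}]
As in \cite{KSY}, we match two solutions in an asymptotic region and then use the bilinear equation. Let $MP_n$ be the constant in (iii). There is a unique $\Xi_n$ of the form (\ref{Xi}) such that
\begin{equation}\label{asym}
 Z_n(m)=\Xi_n(m+n-1)-(n-1)MP_n\qquad(m\ll0).
\end{equation}
By (ii), $\Xi_n$ is non-increasing and $P_n\ge0$. Eq.~(\ref{uToda}) implies $Z_{n+1}(m)\le Z_n(m+K)$, which becomes
\begin{equation}\label{sep}
 \Xi_{n+1}(\mu)-\Xi_n(\mu)\le-nM(P_n-P_{n+1})\qquad(\mu\ll0).
\end{equation}
Letting $\mu\to-\infty$ shows that $P_n\ge P_{n+1}$.

Construct $\psi_i$ from these phases by (\ref{dress}) and (\ref{param}), and denote the solution (\ref{F}) by $\tilde F$. For $h=\psi_1+\dots+\psi_N$, the Cauchy-Binet formula gives
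\[
 \det(h(m+i+Mj))_{0\le i,j<n}=\sum_{|I|=n}\Delta_I(X_n(m))\prod_{i,j\in I,\ i<j}(q_j-q_i).
\]
This vanishes for $n=N+1$. For $n\le N$ it is positive, and by Lemma \ref{lem:trunc} its limit is
\[
 \tilde H_n(m)=\max_{|I|=n}\bigl(T_I(m)-V_I\bigr).
\]
Hence $\tilde H$ satisfies (\ref{uToda}), and $\tilde F^0_m=\max_n\tilde H_n(m)$.

Let $m\ll0$ and $\nu\in\cA(I,X_n(m))$. By (\ref{forced}), the first $a$ entries of row $a$ contribute $\Xi_a(m+a-1)$ to $E(\nu)$. All entries are at most $m+N-1$, so (\ref{sep}) bounds the contribution of the rest of the row by
\[
 -\sum_{s=a+1}^{i_a}(s-1)M(P_{s-1}-P_s)\le-(a-1)M(P_a-P_{i_a}).
\]
Therefore
\[
 T_I(m)-V_I\le\sum_{a=1}^n\bigl(\Xi_a(m+a-1)-(a-1)MP_a\bigr)=H_n(m),
\]
with equality for $I=[n]$. Thus $\tilde H_n(m)=H_n(m)$ for $m\ll0$. Eq.~(\ref{uToda}) determines $H_1(m+K),\dots,H_N(m+K)$ in turn from the values at smaller arguments. So $\tilde H=H$ everywhere, and $\tilde F^0=F^0$ by (i).

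For $l\ge0$, the inequality $\Lambda_i\le MP_i$ and (\ref{quasi}) give $0\le\tilde F^l_m\le\tilde F^0_{m-Ml}$. Hence $\tilde F^l_m$ vanishes for large $m$. It satisfies (\ref{uhLV}) by Theorem \ref{thm:uhLV}. That equation determines $F^{l+1}_m$ from $F^l$ and the values $F^{l+1}_{m'}$ with $m'>m$. Therefore $\tilde F^l=F^l$ for all $l\ge0$.
\end{proof}

\section{Concluding Remarks}
The parametrization (\ref{dress}) makes the PPS pfaffian positive for every choice of phases, so that its ultradiscrete limit needs no inequality between them. The resulting solutions include those of \cite{Nakamura,NOH}, and they also describe collisions which change the internal shapes of the solitons. Theorems \ref{thm:uhLV} and \ref{thm:complete} give a direct connection between ultradiscrete DKP and KP for this reduction. The monotone PPS solutions account for all solutions of the uhLV equation with non-negative, finitely supported data.

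Two questions are not settled here. Positivity of all the minors $\Delta_I(X)$ is a sufficient condition for positivity of $f^l_m$, and we have not classified the positive pfaffians outside this class. Also, Theorem \ref{thm:complete} does not cover data with negative $\rho^0_m$, such as backgrounds of the kind studied in \cite{Nakata}.

\appendix
\section{Inequalities for the Determinant $g^l_m$}
\begin{lemma}\label{lem:gram}
For $0<\delta<1$, the determinant defined by (\ref{gram}) satisfies
\[
 g^l_{m+1}g^l_{m+M}\le g^l_mg^l_{m+M+1},\qquad \delta^2g^l_mg^{l+1}_{m+2M}\le g^l_{m+M}g^{l+1}_{m+M}.
\]
\end{lemma}
\begin{proof}
For a column vector $\eta$, let $\mathsf S(\eta)$ be the positive semidefinite matrix with entries $\eta_i\eta_j/(1-q_iq_j)$. The matrix $\mathsf B_m$ is positive definite because $\Delta_{[N]}(X)>0$. Put $G(\eta)=\det(1+\mathsf S(\eta)\mathsf B_m)$, and take products of vectors componentwise. Since $(\mathsf B_{m+M})_{ij}=q_iq_j(\mathsf B_m)_{ij}$, we have
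\[
 g^l_m=G(\eta),\qquad g^l_{m+M}=G(q\eta),\qquad g^{l+1}_{m+M}=G(\omega\eta),\qquad g^{l+1}_{m+2M}=G(q\omega\eta).
\]
Let $\sigma=\sqrt{1-\delta^2}$, $\zeta_i=\sigma\eta_i/(1+\delta q_i)$ and $\zeta'=q\zeta$. The identity
\[
 1-\omega_i\omega_j=\frac{\sigma^2(1-q_iq_j)}{(1+\delta q_i)(1+\delta q_j)}
\]
gives
\[
\begin{gathered}
 \mathsf S(q\eta)=\mathsf S(\eta)-\eta\eta^{T},\qquad \mathsf S(\omega\eta)=\mathsf S(\eta)-\zeta\zeta^{T},\\
 \mathsf S(q\omega\eta)=\mathsf S(\eta)-\eta\eta^{T}-\zeta'\zeta'^{T}.
\end{gathered}
\]
With $\mathsf C=\mathsf B_m^{-1}+\mathsf S(\eta)$ we have $G(\eta)=\det\mathsf B_m\det\mathsf C$, and so
\[
 g^l_{m+M}/g^l_m=1-\eta^{T}\mathsf C^{-1}\eta.
\]
As quadratic forms, $\mathsf B_{m+1}\le\mathsf B_m$. Replacing $m$ by $m+1$ therefore does not increase $\mathsf C^{-1}$. This proves the first inequality.

Let $\mathsf Y$ be the $N\times2$ matrix $(\eta,\zeta')$ and put $\Gamma=1-\mathsf Y^{T}\mathsf C^{-1}\mathsf Y$. The unit vectors $e=(1,0)^T$ and $v=(\sigma,-\delta)^T$ satisfy $\mathsf Ye=\eta$ and $\mathsf Yv=\zeta$. Hence
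\[
 \frac{G(q\eta)}{G(\eta)}=e^T\Gamma e,\qquad \frac{G(\omega\eta)}{G(\eta)}=v^T\Gamma v,\qquad \frac{G(q\omega\eta)}{G(\eta)}=\det\Gamma.
\]
Since $\Gamma$ is symmetric and $\det(e,v)=-\delta$,
\[
 (e^T\Gamma e)(v^T\Gamma v)-(e^T\Gamma v)^2=\delta^2\det\Gamma.
\]
This proves the second inequality.
\end{proof}

\section{Proof of Lemma \ref{lem:Toda}}
\subsection{Construction of $H_n$}
After a translation in $m$, we may assume that $F^0_m=0$ for $m\ge0$. Choose $N\ge1$ such that $\rho^0_m=0$ for $m<-NK$. For $1\le n\le N$, call the $K$ integers $-nK\le m<-(n-1)K$ the $n$-th block, and prescribe
\[
 D_n(m)=e^{F^0_m/\varepsilon}\qquad\text{on the $n$-th block}.
\]
These values extend to a positive solution of (\ref{dToda}). To see this, index the relation at $(n,m)$ by $j=m+nK$. For $j=0,1,2,\dots$, solve it for $D_n(m+K)$ in the order $n=N,\dots,1$. For $j=-1,-2,\dots$, solve it for $D_n(m)$ in the order $n=1,\dots,N$. Each step uses only known values and involves no subtraction. So the limits $D_n\to H_n$ exist and satisfy (\ref{uToda}).

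Let $c(m)=n$ on the $n$-th block, $c(m)=0$ for $m\ge0$, and $c(m)=N$ for $m<-NK$. Then
\begin{equation}\label{stair}
 H_{c(m)}(m)=F^0_m\qquad(m\in\Z).
\end{equation}
For $m\ge-NK$ this holds by construction. For $m<-NK$ it holds because (\ref{uToda}) with $n=N$ and the condition $\rho^0_m=0$ are the same linear recurrence.

\subsection{Properties (i) and (ii)}
For any real sequences $H_0,\dots,H_N$, put $Z_n=H_n-H_{n-1}$ and
\begin{align*}
 Q_n(m)&=Z_n(m)-Z_n(m+1),\\
 y_n(m)&=Z_n(m+K)-Z_{n+1}(m),\\
 \beta_n(m)&=H_n(m)+H_n(m+K)-H_n(m+1)-H_n(m+M).
\end{align*}
Eq.~(\ref{uToda}) says that $\beta_N=0$ and
\begin{equation}\label{compl}
 \min(\beta_n(m),y_n(m))=0\qquad(1\le n<N).
\end{equation}
The definitions give the identities
\begin{align}
 Q_n(m)-Q_n(m+M)&=\beta_n(m)-\beta_{n-1}(m),\label{id1}\\
 y_n(m-1)-y_n(m)&=Q_n(m+M)-Q_{n+1}(m-1).\label{id2}
\end{align}
Suppose that (\ref{compl}) holds and that $\beta_0,\beta_N\ge0$. We claim that all $Q_n(m)$ are non-negative in each of the following cases:
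\begin{enumerate}
\item[(a)] $\beta_N=0$, and all $Q_n(m)$ vanish for $m\ll0$;
\item[(b)] $\beta_0=0$, and all $Q_n(m)$ vanish for $m\gg0$.
\end{enumerate}
In case (a), if $\beta_n(m)=0$, then (\ref{id1}) gives $Q_n(m+M)\ge Q_n(m)$. Otherwise $n<N$ and $y_n(m)=0$, and (\ref{id2}) gives $Q_n(m+M)\ge Q_{n+1}(m-1)$. Induction on increasing $m$ proves the claim.

In case (b), if $\beta_{n-1}(m)=0$, then (\ref{id1}) gives $Q_n(m)\ge Q_n(m+M)$. Otherwise $n>1$ and $y_{n-1}(m)=0$, and (\ref{id2}) at $(n-1,m+1)$ gives $Q_n(m)\ge Q_{n-1}(m+K)$. Induction on decreasing $m$ proves the claim.

We apply this to the two families
\[
 H^+_n(m)=H_{\max(n,c(m))}(m),\qquad H^-_n(m)=H_{\min(n,c(m))}(m).
\]
Let $1\le n<N$, and consider the points $(n',m')$ that occur in (\ref{uToda}) at $(n,m)$. If $m\ge-nK$, they all satisfy $n'\ge c(m')$. At these points $H^+=H$ and, by (\ref{stair}), $H^-=F^0$. If $m<-nK$, they all satisfy $n'\le c(m')$, and the roles of $H^+$ and $H^-$ are exchanged. When all the entries are values of $F^0$, we have $\beta_n(m)=\rho^0_m\ge0$ and $y_n(m)=0$. Hence both families satisfy (\ref{compl}).

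We have $H^+_0=F^0$ and $H^+_N=H_N$, and $Z^+_n(m)=0$ for $m<-NK$. So case (a) applies to $H^+$, and $Z^+_n$ is non-increasing and non-positive. Similarly $H^-_0=0$ and $H^-_N=F^0$, and $Z^-_n(m)=0$ for $m\ge0$. So case (b) applies to $H^-$, and $Z^-_n$ is non-increasing and non-negative.

By definition, $(Z^+_n(m),Z^-_n(m))$ equals $(0,Z_n(m))$ for $n\le c(m)$ and $(Z_n(m),0)$ for $n>c(m)$. Thus $Z_n=Z_n^++Z_n^-$, which proves (ii). Moreover $Z_n(m)\ge0$ for $n\le c(m)$ and $Z_n(m)\le0$ for $n>c(m)$. Hence $\max_nH_n(m)=H_{c(m)}(m)$, and (i) follows from (\ref{stair}).

\subsection{Property (iii)}
Put $h=D_1$. Since $D_0,\dots,D_N$ are positive, (\ref{dToda}) and the Jacobi identity show inductively that
\[
 D_n(m)=\det(h(m+i+Mj))_{0\le i,j<n}\qquad(n\le N+1).
\]
Consider the vectors $(h(x),h(x+M),\dots,h(x+NM))$ for $x\in\Z$. Any $N+1$ consecutive ones are dependent, since $D_{N+1}=0$. Any $N$ consecutive ones are independent even after the last coordinate is deleted, since $D_N>0$. So they all lie in one hyperplane, whose equation can be solved for the last coordinate. Consequently $u(x)=(h(x),\dots,h(x+(N-1)M))$ satisfies $u(x+M)=u(x)A$ with a matrix $A$ independent of $x$.

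Fix $n$. The determinant $D_n(m)$ is a coordinate of $u(m)\wedge\dots\wedge u(m+n-1)$. The Cayley-Hamilton theorem for $\bigwedge^nA$ therefore gives a recurrence
\[
 \sum_{j=0}^rk_j(\varepsilon)D_n(m+Mj)=0\qquad(m\in\Z),\qquad r=\binom Nn,
\]
which we normalize by $\max_j|k_j(\varepsilon)|=1$. Choose a sequence $\varepsilon\to+0$ along which each $\varepsilon\log|k_j|$ has a limit $\gamma_j\in[-\infty,0]$. At least one $\gamma_j$ is zero. No single term can dominate a vanishing sum, so for every $m$ the finite maximum $\max_j(\gamma_j+H_n(m+Mj))$ is attained at two indices $j<j'$.

Put $L(m)=H_n(m)-H_n(m+M)$. For these indices,
\[
 \frac1{j'-j}\sum_{t=j}^{j'-1}L(m+Mt)=\frac{\gamma_{j'}-\gamma_j}{j'-j}.
\]
Thus, for every $m$, some average of values of $L$ on the window $[m,m+Mr]$ lies in a fixed finite set. Now $L$ is non-increasing, because $L(m)-L(m+1)=\beta_n(m)\ge0$. If $L$ were not constant for $m\ll0$, we could choose infinitely many windows, each carrying strictly larger values than the previous one. Their averages would all be different, which is impossible. Hence $H_n(m)-H_n(m+M)$ is constant for $m\ll0$ for every $n$, and (iii) follows. \qed

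\begin{thebibliography}{99}
\bibitem{Nakamura} S. Nakamura, A periodic phase soliton of the ultradiscrete hungry Lotka-Volterra equation, J. Phys. A: Math. Theor. \textbf{42} (2009) 495204.
\bibitem{NOH} H. Nagai, Y. Ohta and R. Hirota, Discrete and ultradiscrete periodic phase soliton equations, J. Phys. Soc. Jpn. \textbf{88} (2019) 034001; arXiv:1811.11361.
\bibitem{TTMS} T. Tokihiro, D. Takahashi, J. Matsukidaira and J. Satsuma, From soliton equations to integrable cellular automata through a limiting procedure, Phys. Rev. Lett. \textbf{76} (1996) 3247.
\bibitem{TNS} T. Tokihiro, A. Nagai and J. Satsuma, Proof of solitonical nature of box and ball systems by means of inverse ultra-discretization, Inverse Problems \textbf{15} (1999) 1639.
\bibitem{HHIKTT} G. Hatayama, K. Hikami, R. Inoue, A. Kuniba, T. Takagi and T. Tokihiro, The $A^{(1)}_M$ automata related to crystals of symmetric tensors, J. Math. Phys. \textbf{42} (2001) 274.
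\bibitem{KSY} A. Kuniba, R. Sakamoto and Y. Yamada, Tau functions in combinatorial Bethe ansatz, Nucl. Phys. B \textbf{786} (2007) 207; arXiv:math/0610505.
\bibitem{Maeda} K. Maeda, Nonautonomous ultradiscrete hungry Toda lattice and a generalized box-ball system, arXiv:1703.06709.
\bibitem{GV} B. Lindstr\"om, Bull. London Math. Soc. \textbf{5} (1973) 85; I. Gessel and G. Viennot, Adv. Math. \textbf{58} (1985) 300.
\bibitem{Stembridge} J. R. Stembridge, Nonintersecting paths, pfaffians, and plane partitions, Adv. Math. \textbf{83} (1990) 96.
\bibitem{NY} M. Noumi and Y. Yamada, Tropical Robinson-Schensted-Knuth correspondence and birational Weyl group actions, Adv. Stud. Pure Math. \textbf{40} (2004) 371.
\bibitem{Chang} J.-H. Chang, Totally nonnegative Pfaffian for solitons in BKP equation, arXiv:2409.00711.
\bibitem{Hirota} R. Hirota, Integrability of soliton equations: from discrete to ultradiscrete, RIMS K\^oky\^uroku Bessatsu \textbf{B30} (2012) 1.
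\bibitem{Nakata} Y. Nakata, Solutions to the ultradiscrete KP hierarchy and its reductions, arXiv:1306.6053.
\end{thebibliography}

\end{document}
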